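\documentclass[11pt]{article}

\usepackage[margin=1.08in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\wt}{\operatorname{wt}}

\title{A Short Proof of the Tu--Deng Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a nonzero residue $t$ modulo $2^k-1$. The Tu--Deng conjecture, first
proved in 2026, says that there are at most $2^{k-1}$ ways to write $t$ as a
sum $a+b$ of two residues with fewer than $k$ binary ones between them. We
give a short, self-contained proof. Let $F(p)$ be the probability that $a$
occurs in such a sum when its digits are independently equal to $1$ with
probability $p$. We show that $F(p)+F(1-p)$ is nonincreasing on $[0,1/2]$,
which gives $F(1/2)\le1/2$. The only combinatorial input is a comparison
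between the representations of two consecutive integers as sums of two
integers of bounded weight. It is proved by removing last digits.
\end{abstract}

\section{Introduction}

Let $\wt(x)$ be the sum of the binary digits of an integer $x\ge0$, and call
$\wt(x)+\wt(y)$ the \emph{total weight} of the pair $(x,y)$. Tu and Deng
\cite{TuDeng} conjectured the following bound, and used it to construct
Boolean functions of optimal algebraic immunity.

\begin{theorem}[Tu--Deng conjecture]\label{thm:main}
For $k\ge2$, $N=2^k-1$ and $1\le t\le N-1$, the set
\[
 S_t=\bigl\{(a,b)\in\{0,\ldots,N-1\}^2:
 a+b\equiv t\pmod N,\ \wt(a)+\wt(b)<k\bigr\}
\]
has at most $2^{k-1}$ elements.
\end{theorem}

Special families of $t$ were treated in \cite{CLS,FRCM}, among other papers,
and Spiegelhofer and Wallner \cite{SW} obtained the bound for almost all $t$.
After Cheng \cite{ChengCusick} settled Cusick's related sum-of-digits
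conjecture, three complete proofs appeared. Liu, Luo and Xie \cite{LLX}
enumerate cyclic carries by a polynomial in $X$ and $Y$. They subtract two
terms, divide by $X+Y-1$, and compare coefficients of the quotient through a
language built from subsequences. Cusick \cite{Cusick} reaches the same
quotient from the trace of a matrix product, and compares its coefficients by
a differential identity. In both proofs an exceptional monomial requires a
further argument when $2\wt(t)<k$. The third proof is due to Yuan, Hu, Zhang,
Zhang and Wu \cite{Yuan}, who also determine the cases of equality. Cheng
\cite{ChengDeficit} describes it as an integral argument based on pivotal
groups.

The proof below works directly with the pairs $(a,b)$, in three steps. First,
we compare the solutions of $x+y=s-1$ and $x+y=s$ in integers of bounded
weight. Next, we bias the digits of $a$ and differentiate the resulting
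measure $F(p)$ of $S_t$. Each digit contributes a difference between
solutions of two such equations. Finally, a telescoping sum shows that the
comparison from the first step fixes the sign of the derivative of
$F(p)+F(1-p)$. No carry sequences, languages, matrices or polynomial quotients
are needed, and all $t$ are treated alike.

The differentiation in the second step is the computation behind the
Margulis--Russo formula \cite{Margulis,Russo}. Pivotal methods were applied to
this problem earlier in \cite{Yuan}, and a product rule over the $k$ cyclic
positions appears in \cite{Cusick}, so we claim neither idea. The
simplification offered here is Lemma~\ref{lem:box}, together with the
identity \eqref{eq:reflection} that reduces the theorem to it. We know
\cite{Yuan} only through its abstract and the account in \cite{ChengDeficit},
and so have not compared that proof with ours in detail.

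\section{Sums with bounded weights}

For $n\ge0$ and arbitrary integers $s,i,j$, define
\begin{align*}
 B_n(s;i,j)&=\bigl\{(x,y)\in\{0,\ldots,2^n-1\}^2:
   x+y=s,\ \wt(x)\le i,\ \wt(y)\le j\bigr\},\\
 B_n^-(s;i,j)&=\bigl\{(x,y)\in B_n(s;i,j):
   \wt(x)+\wt(y)<\min(n,i+j)\bigr\}.
\end{align*}

\begin{lemma}\label{lem:box}
For all $n\ge0$ and all integers $s,i,j$,
\[
  |B_n^-(s-1;i,j)|\le|B_n(s;i,j)|.
\]
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=0$ the set on the left is empty. Let $n\ge1$,
write $s=2m+1$ or $s=2m+2$, and put
\[
  U=B_{n-1}(m;i-1,j),\qquad V=B_{n-1}(m;i,j-1).
\]
Then $U\cap V=B_{n-1}(m;i-1,j-1)$, and $U\cup V$ consists of the pairs in
$B_{n-1}(m;i,j)$ of total weight less than $i+j$. A pair $(x,y)$ is determined
by its \emph{ending} $(x\bmod2,\,y\bmod2)$ and its \emph{half}
$(\lfloor x/2\rfloor,\lfloor y/2\rfloor)$.

Suppose that $s=2m+1$. The pairs in $B_n(s;i,j)$ end in $(1,0)$ or $(0,1)$,
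and their halves run through $U$ and $V$ respectively. A pair in
$B_n^-(s-1;i,j)$ either ends in $(0,0)$ and has its half in $U\cup V$, or ends
in $(1,1)$ and has its half in $B_{n-1}^-(m-1;i-1,j-1)$. By induction the last
set has at most $|U\cap V|$ elements. Hence
\[
 |B_n^-(s-1;i,j)|\le|U\cup V|+|U\cap V|=|U|+|V|=|B_n(s;i,j)|.
\]

Suppose that $s=2m+2$. The pairs in $B_n(s;i,j)$ end in $(0,0)$ or $(1,1)$,
and their halves run through $B_{n-1}(m+1;i,j)$ and $U\cap V$ respectively. A
pair in $B_n^-(s-1;i,j)$ ends in $(1,0)$ or $(0,1)$. Halving lowers its total
weight by one, so its half lies in $B_{n-1}^-(m;i,j)$. A half that occurs with
both endings lies in $U\cap V$. Hence, by induction,
\begin{align*}
 |B_n^-(s-1;i,j)|&\le|B_{n-1}^-(m;i,j)|+|U\cap V|\\
 &\le|B_{n-1}(m+1;i,j)|+|U\cap V|=|B_n(s;i,j)|.\qedhere
\end{align*}
\end{proof}

\section{The biased count}

From now on, $k$, $N$ and $t$ are as in Theorem~\ref{thm:main}, and we write
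$n=k-1$ and $q=1-p$. Define the polynomial
\[
  F(p)=\sum_{(a,b)\in S_t}p^{\wt(a)}q^{k-\wt(a)}.
\]
Exactly one pair in $S_t$ has $\wt(a)=0$, namely $(0,t)$, and none has
$\wt(a)=k$. Thus
\begin{equation}\label{eq:values}
  F(0)=1,\qquad F(1)=0,\qquad F(1/2)=2^{-k}|S_t|.
\end{equation}
To express the derivative of $F$, put
\[
  W_{s,h}(p)=
  \sum_{\substack{0\le x,y<2^n,\ x+y=s\\ \wt(x)+\wt(y)\le h}}
  p^{\wt(x)}q^{n-\wt(x)},
  \qquad
  I_s=W_{s,n}-W_{s-1,n-2}.
\]

\begin{lemma}\label{lem:derivative}
Let $t_r\in\{1,\ldots,N-1\}$ be the residue of $2^rt$ modulo $N$. Then
\[
  -F'(p)=\sum_{r=0}^{n}I_{t_r}(p).
\]
\end{lemma}

\begin{proof}
Each term of $F$ has one factor for each digit position $0,\ldots,n$ of $a$:
the factor is $p$ for a digit $1$ and $q$ for a digit $0$. We apply the
product rule and show that position $n-r$ contributes $I_s(p)$ to $-F'(p)$,
where $s=t_r$.

Multiplying $a$ and $b$ by $2^r$ modulo $N$ rotates their $k$ digits. This
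maps $S_t$ bijectively onto $S_s$ and moves position $n-r$ to position $n$.
Write a pair in $S_s$ as $(x+2^n\alpha,\,y+2^n\beta)$, with $0\le x,y<2^n$ and
$\alpha,\beta\in\{0,1\}$. The contribution in question is then the sum of
$(-1)^\alpha p^{\wt(x)}q^{n-\wt(x)}$ over all $x,y,\alpha,\beta$ satisfying
\[
  x+y+2^n(\alpha+\beta)\equiv s\pmod N,
  \qquad
  \wt(x)+\wt(y)+\alpha+\beta\le n.
\]
(The weight condition already prevents either coordinate from being $N$.)

These conditions are symmetric in $\alpha$ and $\beta$, so the terms with
$(\alpha,\beta)=(0,1)$ cancel those with $(\alpha,\beta)=(1,0)$. When
$\alpha=\beta$, the congruence reads $x+y\equiv s-\alpha$, because
$2^{n+1}\equiv1$. Both sides lie in $\{0,\ldots,N-1\}$, so they are equal.
Therefore $\alpha=\beta=0$ gives $W_{s,n}(p)$, and $\alpha=\beta=1$ gives
$-W_{s-1,n-2}(p)$.
\end{proof}

\section{Reflection and the Tu--Deng bound}

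\begin{lemma}\label{lem:reflection}
For every integer $s$,
\begin{equation}\label{eq:reflection}
  I_s(p)-I_s(q)=(q-p)\sum_{\substack{i,j\ge0\\ i+j=n-1}}
  \bigl(|B_n(s;i,j)|-|B_n^-(s-1;i,j)|\bigr)\,p^iq^j.
\end{equation}
\end{lemma}

\begin{proof}
Let $h\le n$. The range of summation in $W_{s,h}$ is symmetric in $x$ and $y$,
so we may exchange them in $W_{s,h}(q)$. A pair $(x,y)$ then contributes to
$W_{s,h}(p)-W_{s,h}(q)$ the amount
\[
  p^{\wt(x)}q^{n-\wt(x)}-p^{n-\wt(y)}q^{\wt(y)}
  =(q-p)\sum_{\substack{i\ge\wt(x),\ j\ge\wt(y)\\ i+j=n-1}}p^iq^j.
\]
Indeed, the right side telescopes, since
$(q-p)p^iq^j=p^iq^{j+1}-p^{i+1}q^j$, and both sides vanish when the total
weight is $n$.

Apply this to both terms of $I_s$, and fix $i,j\ge0$ with $i+j=n-1$. The pairs
in $W_{s,n}$ that contribute $(q-p)p^iq^j$ are exactly those in $B_n(s;i,j)$.
The pairs in $W_{s-1,n-2}$ that do so are exactly those in $B_n^-(s-1;i,j)$,
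because $\min(n,i+j)=n-1$. Subtracting gives \eqref{eq:reflection}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $0\le p\le1/2$. By Lemma~\ref{lem:box}, the right side of
\eqref{eq:reflection} is nonnegative. Lemma~\ref{lem:derivative} therefore
gives
\[
  \frac{d}{dp}\bigl(F(p)+F(1-p)\bigr)
  =-\sum_{r=0}^{n}\bigl(I_{t_r}(p)-I_{t_r}(q)\bigr)\le0.
\]
Comparing $p=1/2$ with $p=0$ and using \eqref{eq:values}, we obtain
\[
  2^{1-k}|S_t|=2F(1/2)\le F(0)+F(1)=1.\qedhere
\]
\end{proof}

\end{document}
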